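\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
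\newcommand{\D}{\mathcal{D}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{Uniform stability of powers of ideals in excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A30, 13C15, 13D45, 13E05, 13F40}
\keywords{Associated prime ideals, index of stability, depth, uniform bounds, excellent rings}

\begin{abstract}
We determine the excellent rings in which the associated prime ideals of the powers of an ideal stabilize at an exponent independent of the ideal. They are the rings in which every prime ideal of height at least three is an associated prime of the ring. This answers a question of Herzog and Qureshi for all excellent rings. It follows from a dichotomy. At the primes of height at most two and at the associated primes of the ring, one exponent works for all ideals. At any other prime $P$, every finite or cofinite set of positive integers is the set of all $k$ with $P\in\Ass(R/I^k)$ for some ideal $I$. We also classify the excellent local rings with bounded index of depth stability. For a Cohen--Macaulay local ring of dimension two we show that the multiplicity bounds both indices, and that this bound is sharp.
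\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a proper ideal of a Noetherian ring $R$, and write $\Ass(I)$ for the set of associated prime ideals of $R/I$. Brodmann \cite{Br2} proved that $\Ass(I^k)$ does not depend on $k$ for large $k$, and in \cite{Br1} he proved the same for $\depth R/I^k$ when $R$ is local. The exponents at which the two sequences become constant are denoted by $\astab(I)$ and $\dstab(I)$. Brodmann's arguments give no information about these numbers. Herzog and Qureshi \cite[Introduction]{HQ} asked whether $\astab(I)$ can be bounded in terms of $R$ alone. Thus the problem is to decide for which rings the numbers
\[
\astab(R)=\sup_I\astab(I)\quad\text{and}\quad \dstab(R)=\sup_I\dstab(I)
\]
are finite. In this paper we solve this problem for all excellent rings.

For regular rings the answer is known. The regular local rings of dimension at most two were treated by Herzog and Mafi \cite{HM}. In a polynomial ring in three variables both indices are unbounded, by examples of Herzog and Hibi \cite[Theorem 4.1]{HH} and of Hoa \cite[Example 2.13]{Hoa}. Most later work concerns monomial ideals, with bounds that depend on the degrees of the generators or on a combinatorial structure; see the survey \cite{Hoa2} and the recent paper \cite{T}. Another line of work starts from Ratliff's question \cite[(8.9)]{R2} about the possible sets
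\[
E_P(I)=\{k\geq 1\colon P\in \Ass(I^k)\}.
\]
By Brodmann's theorem such a set is finite or cofinite. Following examples in \cite{BHH}, H\`a, Nguyen, Trung and Trung \cite{HNTT} realized every finite or cofinite set in a polynomial ring whose dimension depends on the set. These results do not tell what happens in a given singular ring.

Our main result, Theorem~\ref{main}, says that the prime ideals of an excellent ring $R$ are of exactly two kinds.
\begin{enumerate}
\item[(a)] There is an integer $k_0$, depending only on $R$, such that for every prime $P$ with $\height P\leq 2$ or $P\in\Ass R$, and for every ideal $I$, the set $E_P(I)$ contains either all $k\geq k_0$ or none of them.
\item[(b)] For every other prime $P$, each finite or cofinite set of positive integers is of the form $E_P(I)$.
\end{enumerate}
Consequently a reduced excellent ring has $\astab(R)<\infty$ if and only if $\dim R\leq 2$. For an excellent local ring we show in Corollary~\ref{local} that
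\begin{align*}
\astab(R)<\infty&\iff \dim R\leq 2,\text{ or }\dim R=3\text{ and }\depth R=0,\\
\dstab(R)<\infty&\iff \dim R\leq 2\text{ or }\depth R=0.
\end{align*}
No assumption is made on the characteristic or on the residue fields.

In Section~1 we prove (a). The local form, Theorem~\ref{dimtwo}, holds for all Noetherian local rings of dimension at most two and gives an explicit bound. For Cohen--Macaulay rings this bound is the multiplicity, and Example~\ref{veronese} shows that it is attained. The proof combines a bound on numbers of generators, of the kind studied by Sally \cite{Sa}, with the theorem of Eakin and Sathaye \cite{ES}. Dimension two plays a similar role for the strong uniform Artin--Rees property; see Wang \cite{W} and Striuli \cite{St}.

In Section~2 we construct submodules of finite algebras whose powers have prescribed cokernels, and we lift them to ideals. The lifting is modelled on the examples in \cite{HH} and \cite{Hoa}, where a few forms of high degree in two variables generate all forms of much higher degree. This already proves (b) for primes of grade at least three in any Noetherian ring, even for several such primes at once.

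In Section~3 we prove (b) in general. Here the ring need not contain a regular sequence of length two. We work in an $S_2$-ification and blow up two parameters which annihilate local cohomology, an idea taken from the work of Faltings \cite{F} and Brodmann \cite{Br3} on Macaulayfication.

Section~4 contains the classification and an application to depth functions over Cohen--Macaulay rings. Example~\ref{lech} shows that (b) is false for some non-excellent rings. We do not classify those.

\section{Uniform stability in dimension at most two}

All rings are commutative and Noetherian. Over a local ring $(R,\mm)$ we denote by $\mu(M)$ the minimal number of generators of a module $M$ and by $\ell(M)$ its length, and we set $\depth 0=\infty$. If $R\to R'$ is faithfully flat, then $\Ass(I^k)$ is the set of contractions of the primes in $\Ass(I^kR')$; see \cite[Theorem 23.2]{M}. Hence $\astab(I)\leq \astab(IR')$. We use this for the completion, and for the ring $R(t)=R[t]_{\mm R[t]}$, which has an infinite residue field.

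\begin{Definition}
A prime ideal $P$ of $R$ is \emph{tame with bound $k_0$} if, for every ideal $I$, the set $E_P(I)$ contains either all integers $k\geq k_0$ or none of them. It is \emph{wild} if every finite or cofinite set of positive integers equals $E_P(I)$ for some ideal $I$.
\end{Definition}

Both properties depend only on $R_P$, since every ideal of $R_P$ is extended from $R$. To deal with zerodivisors we set
\[
\nu(I)=\min\{k\geq 0\colon I^k\cap (0:I^\infty)=0\}.
\]
These numbers are bounded independently of $I$. Indeed, let $0=\bigcap Q_i$ be a primary decomposition, let $\pp_i=\sqrt{Q_i}$, and choose $\nu$ with $\pp_i^\nu\subset Q_i$ for all $i$. Then $I^\nu\subset Q_i$ if $I\subset \pp_i$, and $0:I^\infty\subset Q_i$ otherwise. So $\nu(I)\leq\nu$. Note also that $\nu(I_P)\leq \nu(I)$ for every prime $P$.

The first lemma will be used again in Section~3.

\begin{Lemma}\label{multiple}
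Let $(R,\mm)$ be a local ring, $J'\subset R$ an ideal, and $x\in\mm$ a non-zerodivisor on $J'$. Set $J=xJ'$. Then
\[
\depth R/J=\min\{\depth R,\ \depth J-1\}.
\]
\end{Lemma}

\begin{proof}
We may assume $J\neq 0$. The inequality $\geq$ is the depth lemma. Let $s=\depth J$. The inclusion $J\to R$ is $x$ times the composition $J\cong J'\to R$. Therefore the induced map $H^s_\mm(J)\to H^s_\mm(R)$ kills the socle of $H^s_\mm(J)$, which is nonzero. It follows that $s\geq 1$ and $H^{s-1}_\mm(R/J)\neq 0$. If moreover $t=\depth R<s$, then $H^t_\mm(J)=0$, so that $H^t_\mm(R)$ embeds in $H^t_\mm(R/J)$.
\end{proof}

\begin{Lemma}\label{generators}
Let $(R,\mm)$ be a local ring, and let $x,y\in\mm$ be such that $\lambda=\ell(R/(x,y))$ is finite. If $J$ is a proper ideal with $\mm\notin\Ass(J)$, then $\mu(J)\leq\lambda$.
\end{Lemma}

\begin{proof}
Let $H_i$ be the Koszul homology of $x,y$ on $R/J$. Since $\depth R/J>0$, we have $H_2=0$. By Serre's theorem \cite[Theorem 4.7.6]{BH} the Euler characteristic of the Koszul complex is non-negative, so $\ell(H_1)\leq \ell(H_0)$. The exact sequence
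\[
H_1\to J/(x,y)J\to R/(x,y)\to H_0\to 0
\]
now gives $\mu(J)\leq \ell(J/(x,y)J)\leq\lambda$.
\end{proof}

The point of the next result is that the exponent $n$ in the hypothesis, which may be very large, does not appear in the conclusion.

\begin{Proposition}\label{few}
Let $I$ be a proper ideal of a local ring $(R,\mm)$, and let $\lambda\geq 1$ be an integer. Suppose that $\mu(I^n)\leq \lambda$ for some $n\geq\lambda$. Then
\[
\dstab(I)\leq\max\{\lambda,\nu(I)+1\}.
\]
\end{Proposition}

\begin{proof}
Passing to $R(t)$ changes none of the numbers involved, so we may assume that the residue field is infinite. The theorem of Eakin and Sathaye (\cite{ES}, \cite[Theorem 8.6.8]{SH}) states that if $\mu(I^n)<\binom{n+r}{r}$, then $I^n=(x_1,\ldots,x_r)I^{n-1}$ for suitable $x_i\in I$. It applies with $r=1$, and yields $x\in I$ with $I^n=xI^{n-1}$.

For $k\geq 0$ let $A_k=\{a/x^k\colon a\in I^k\}\subset R_x$. These are $R$-modules with $A_k\subset A_{k+1}=A_1A_k$, and $A_n=A_{n-1}$. Hence $A=A_n$ is a ring which contains all $A_k$, and $\mu(A)\leq \lambda$.

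We claim that $A=A_{\lambda-1}$. We may assume $A\neq 0$. Let $V_k$ be the image of $A_k$ in the algebra $A/\mm A$. Then $V_0\neq 0$ and $V_k\subset V_{k+1}=V_1V_k$. So the vector spaces $V_k$ increase strictly until they reach $A/\mm A$, which has dimension at most $\lambda$. Thus $V_{\lambda-1}=A/\mm A$, and the claim follows from Nakayama's lemma.

Since $I^n\subset (x)\subset I$, the kernel of $R\to R_x$ is $0:I^\infty$. Therefore $a\mapsto a/x^k$ is an isomorphism $I^k\to A$ for all $k\geq\max\{\lambda-1,\nu(I)\}$. For these $k$, multiplication by $x$ is an isomorphism $I^k\to I^{k+1}$, and Lemma~\ref{multiple} gives
\[
\depth R/I^{k+1}=\min\{\depth R,\ \depth A-1\}.
\]
The right hand side does not depend on $k$.
\end{proof}

\begin{Theorem}\label{dimtwo}
Let $(R,\mm)$ be a local ring of dimension at most two. Choose $x,y\in \mm$ such that $\lambda=\ell(R/(x,y))$ is finite. Then
\[
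\astab(I),\ \dstab(I)\leq \max\{\lambda,\nu(I)+1\}
\]
for every proper ideal $I$. In particular, $\astab(R)$ and $\dstab(R)$ are finite.
\end{Theorem}

\begin{proof}
If $\depth R/I^k=0$ for all $k\geq\lambda$, then $\dstab(I)\leq\lambda$. Otherwise Lemma~\ref{generators} gives $\mu(I^n)\leq\lambda$ for some $n\geq\lambda$, and Proposition~\ref{few} applies. This proves the bound for $\dstab(I)$. It also shows that from this bound on, the condition $\mm\in\Ass(I^k)$ does not depend on $k$.

Now let $P\supset I$ be a prime different from $\mm$. After localizing at $P$ we have a local ring of dimension at most one, and it suffices to show that the condition $\mm\in \Ass(I^k)$ does not depend on $k>\nu=\nu(I)$. This is clear if $I^\nu=0$. Otherwise $I^\nu/I^k\neq 0$ for $k>\nu$, by Nakayama's lemma. Let $\pp\neq\mm$ be a prime. It is minimal. If $I\subset\pp$, then $I_\pp$ is nilpotent, so $(0:I^\infty)_\pp=R_\pp$ and $I^\nu_\pp=0$. If $I\not\subset\pp$, then $I^k_\pp=R_\pp$. Hence $I^\nu/I^k$ is a nonzero submodule of $R/I^k$ of finite length, and $\mm\in\Ass(I^k)$ for all $k>\nu$.
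\end{proof}

Let $R$ be a Cohen--Macaulay local ring of multiplicity $e$. Then
\begin{equation}\label{nucm}
I^e=0\ \text{ if $I$ is nilpotent,}\qquad \nu(I)<e\ \text{ otherwise.}
\end{equation}
Indeed, $R$ has no embedded primes, so the vanishing of an ideal can be checked at the minimal primes $\pp$. If $I\not\subset\pp$, then $(0:I^\infty)_\pp=0$. If $I\subset\pp$, then $I^k_\pp=0$ for $k\geq \ell(R_\pp)$. Finally $\sum_\pp\ell(R_\pp)\leq e$ by the associativity formula, and if $I$ is not nilpotent, then some $\pp$ in this sum does not contain $I$.

\begin{Corollary}\label{cmtwo}
Let $R$ be a Cohen--Macaulay local ring of dimension at most two and multiplicity $e$. Then $\astab(R)\leq e$ and $\dstab(R)\leq e$.
\end{Corollary}

\begin{proof}
We may assume that the residue field is infinite. A minimal reduction of $\mm$ is then generated by at most two elements and has colength $e$. Apply Theorem~\ref{dimtwo} and (\ref{nucm}).
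\end{proof}

\begin{Example}\label{veronese}
The bound is attained for every $e$. Let $R\subset K[[u,v]]$ be the completed $e$th Veronese ring over a field $K$. It is a normal domain of dimension two and multiplicity $e$. Let $I=(u^e,u^{e-1}v)$. Then $I^k=u^{(e-1)k}M_k$, where $M_k$ consists of the power series whose terms have degree at least $k$ and congruent to $k$ modulo $e$. For $k<e$ the module $M_k$ is a direct summand of $K[[u,v]]$, and has depth two. For $k\geq e$ it is a proper submodule of finite colength in such a summand, and has depth one. Since $H^0_\mm(R/I^k)\cong H^1_\mm(I^k)$, we get $E_\mm(I)=\{k\colon k\geq e\}$. Hence $\astab(R)=\dstab(R)=e$.
\end{Example}

A ring usually has infinitely many primes of height two. We now show that one bound serves for all of them.

\begin{Theorem}\label{tame}
Let $R$ be a ring such that, for every prime $\pp$, the regular locus of $R/\pp$ contains a non-empty open set. (This holds if $R$ is excellent.) Then there is an integer $k_0$ such that all primes of height at most two and all associated primes of $R$ are tame with bound $k_0$.
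\end{Theorem}

\begin{proof}
Let $P\in\Ass R$. Choose a nonzero element $a$ in the socle of $R_P$, and an integer $n$ with $a\notin P^nR_P$. If $I\subset P$ and $k\geq n$, then $a$ is a nonzero socle element of $R_P/I_P^k$, so $k\in E_P(I)$. If $I\not\subset P$, then $E_P(I)=\emptyset$. Thus $P$ is tame with bound $n$, and there are only finitely many such $P$.

For a prime $P$ of height at most two, let $\lambda(P)$ be the least length of $R_P/(x,y)$ with $x,y\in PR_P$. The numbers $\nu(I_P)$ are bounded independently of $I$ and $P$. By Theorem~\ref{dimtwo} it is therefore enough to show that the function $\lambda$ is bounded.

Suppose it is not. Choose a closed set $Z\subset \Spec R$ which is minimal such that $\lambda$ is unbounded on the primes of height at most two in $Z$. Then $Z=V(\pp)$ for a prime $\pp$ of height $h\leq 2$. Choose $x_1,\ldots,x_h$ such that $\pp$ is minimal over $(x_1,\ldots,x_h)$, and take a prime filtration of $R/(x_1,\ldots,x_h)$. Let $n$ be the number of its factors equal to $R/\pp$. Every other factor $R/\qq$ has $\qq\not\subset\pp$. So there is $f\notin\pp$ which annihilates all other factors and for which $(R/\pp)_f$ is regular.

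Let $P\in Z$ have height at most two, with $f\notin P$. The ring $(R/\pp)_P$ is regular of some dimension $j\leq 2-h$. Let $y_1,\ldots,y_j\in P$ induce a regular system of parameters of it. The filtration shows that
\[
\lambda(P)\leq \ell\bigl(R_P/(x_1,\ldots,x_h,y_1,\ldots,y_j)\bigr)\leq n.
\]
Hence $\lambda$ is unbounded on $V(\pp+(f))$, which contradicts the choice of $Z$.
\end{proof}

\section{Powers with prescribed cokernels}

Let $A$ be a ring. We call a sequence $(C_k)_{k\geq 1}$ of $A$-modules \emph{admissible} if each $C_k$ is a finite direct sum of cyclic modules and $C_k=C_{k+1}$ for large $k$. If $W$ is a submodule of an $A$-algebra, then $W^k$ denotes the submodule spanned by the products of $k$ elements of $W$.

\begin{Lemma}\label{algebra}
Let $(C_k)$ be an admissible sequence of $A$-modules. Then there exist a monic polynomial $G\in\ZZ[t]$ of positive degree and an $A$-submodule $W$ of $B=A[t]/(G)$ with $1\in W$, such that
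\[
B/W^k\cong C_k\oplus F_k\quad\text{for all $k\geq 1$,}
\]
where the $F_k$ are free $A$-modules.
\end{Lemma}

\begin{proof}
We first treat two special sequences. Fix an ideal $\fz=(z_1,\ldots,z_s)$ of $A$ with $s\geq 1$, an integer $n\geq 1$, and any monic polynomial $g\in\ZZ[t]$ of positive degree. Set
\[
b=ns+1,\qquad q=(n+1)b,\qquad B=A[t]/(g^{q+1}),
\]
and let $\tau$ be the residue class of $g$. The elements $t^i\tau^j$ with $0\leq i<\deg g$ and $0\leq j\leq q$ form a basis of $B$, and $\tau^{q+1}=0$. Define
\[
u_i=\tau^{b+i}\quad (0\leq i\leq s),\qquad v_i=u_i^n+z_i\tau^q\quad (1\leq i\leq s).
\]
Let $W'$ be spanned by $1,u_1,\ldots,u_s,v_1,\ldots,v_s$, and let $W''=W'+Au_0$.

Let $W$ be one of these two modules. Each $v_i$ is divisible by $\tau^{nb+1}$, and each $u_j$ and $v_j$ is divisible by $\tau^b$. So $v_iu_j=v_iv_j=0$, and
\[
W^k=M_k+Av_1+\cdots+Av_s,
\]
where $M_k$ is spanned by the products of at most $k$ of those $u_i$ which were used to define $W$. In particular, $M_k$ is spanned by powers of $\tau$.

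Suppose $k<n$. The exponents which occur in $M_k$ are at most $(n-1)(b+s)<nb$. The exponents $n(b+i)$ with $1\leq i\leq s$ are distinct and lie strictly between $nb$ and $q$. If we replace the basis elements $u_i^n$ by $v_i$, we get a new basis of $B$, and $W^k$ is spanned by a part of it. Hence $B/W^k$ is free.

Suppose $k\geq n$. Then $u_1^n,\ldots,u_s^n\in M_k$, so $W^k=M_k+\fz\tau^q$. A product of at most $n$ of the $u_i$ has exponent less than $q$. A product of more than $n$ of them has exponent at least $q$, with equality only for $u_0^{n+1}$. So $\tau^q$ is one of the spanning elements of $M_k$ exactly when $W=W''$ and $k>n$. Up to free direct summands we have therefore found
\[
B/(W')^k=\begin{cases}A/\fz& \text{if }k\geq n,\\ 0&\text{if }k<n,\end{cases}
\qquad
B/(W'')^k=\begin{cases}A/\fz& \text{if }k= n,\\ 0&\text{if }k\neq n.\end{cases}
\]

Every admissible sequence is a direct sum of $m\geq 1$ sequences of these two types (the ideal $\fz=A$ is allowed). Set $g_1=t$ and $g_{i+1}=g_1\cdots g_i+1$. These polynomials are monic and pairwise comaximal in $\ZZ[t]$. Realize the $i$th summand by $W_i\subset B_i=A[t]/(g_i^{q_i+1})$, and set $G=\prod_{i=1}^m g_i^{q_i+1}$. Then $A[t]/(G)=\prod B_i$ by the Chinese remainder theorem. The submodule $W=\prod W_i$ contains $1$ and satisfies $W^k=\prod W_i^k$, as required.
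\end{proof}

Next we lift $W$ to an ideal. We do this in the generality needed in Section~3.

\begin{Proposition}\label{lift}
Let $S$ be a ring, let $D_0=S,D_1,D_2,\ldots$ be ideals with $D_iD_j\subset D_{i+j}$, and let $x,y\in D_1$. Regard $\D=\bigoplus_{n\geq 0}D_n$ as a graded algebra over $T=S[X,Y]$ by sending $X,Y$ to $x,y\in D_1$. Let $A$ be a residue ring of $S$, and assume that
\begin{enumerate}
\item[(i)] $\D$ is a finitely generated $T$-module;
\item[(ii)] there is a homomorphism of graded $T$-algebras $\D\to A[X,Y]$.
\end{enumerate}
Then for every admissible sequence $(C_k)$ of $A$-modules there exist $N\geq 1$ and an ideal $J\subset D_N$ such that
\[
D_{Nk}/J^k\cong C_k\oplus F_k\quad\text{for all $k\geq 1$,}
\]
where the $F_k$ are free $A$-modules.
\end{Proposition}

\begin{proof}
Take $G$, $B$ and $W$ from Lemma~\ref{algebra}, and let $g=\deg G$. Compose the map in (ii) with the substitution $X\mapsto 1$, $Y\mapsto t$. This gives $S$-linear maps $\psi_n\colon D_n\to B$ which are compatible with products. They are surjective for $n\geq g$, because $\psi_n(x^{n-i}y^i)=t^i$.

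Let $L_n=\Ker\psi_n$. Then $\bigoplus L_n$ is a $T$-submodule of $\D$. By (i) there is $r\geq 0$ with $L_n=T_{n-r}L_r$ for all $n\geq r$. We set
\[
N=r+g,\qquad J=\psi_N^{-1}(W).
\]
Then $\psi_{Nk}(J^k)=W^k$. So it suffices to show that $L_{Nk}\subset J^k$, since this implies $D_{Nk}/J^k\cong B/W^k$.

Let $G^h=X^gG(Y/X)$ and $H=SX^N+G^hT_{N-g}\subset T_N$. The image of $H$ in $D_N$ lies in $J$, because $1\in W$ and $G$ is zero in $B$. Division with remainder by the monic polynomial $G$ shows that for $s\geq g$,
\[
T_{N+s}=X^NT_s+G^hT_{N+s-g}=HT_s.
\]
For $n\geq N$ we take $s=n-r$, and obtain
\[
L_{n+N}=T_{N+s}L_r=HT_sL_r=HL_n\subset JL_n.
\]
As $L_N\subset J$, induction on $k$ gives $L_{Nk}\subset J^k$.
\end{proof}

The simplest case is that of a regular sequence $x,y$ in a ring $R$. Take $S=R$, $D_n=(x,y)^n$ and $A=R/(x,y)$. Then (i) is obvious, and (ii) holds because the associated graded ring of $(x,y)$ is $A[X,Y]$; see \cite[Theorem 1.1.8]{BH}. So for every admissible sequence we obtain an ideal $I\subset R$ and exact sequences
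\begin{equation}\label{regular}
0\to C_k\oplus F_k\to R/I^k\to R/(x,y)^{Nk}\to 0\qquad (k\geq 1).
\end{equation}
The module on the right has a finite filtration whose factors are free $A$-modules.

\begin{Corollary}\label{several}
Let $P_1,\ldots,P_s$ be distinct prime ideals of grade at least three in a ring $R$, and let $E_1,\ldots,E_s$ be finite or cofinite sets of positive integers. Then there is an ideal $I$ with $E_{P_i}(I)=E_i$ for all $i$.
\end{Corollary}

\begin{proof}
Choose a regular sequence $x,y$ in $P_1\cap\cdots\cap P_s$. Then no $P_i$ is associated to $A=R/(x,y)$. Let $C_k$ be the direct sum of the modules $R/P_i$ with $k\in E_i$. By (\ref{regular}), $P_i\in\Ass(I^k)$ if and only if $P_i$ is associated to $C_k$.
\end{proof}

\section{Wild prime ideals}

In this section we weaken the hypothesis on the grade to the conditions $\dim R\geq 3$ and $\depth R\geq 1$. We assume that $R$ is universally catenary and has Cohen--Macaulay formal fibres. Excellent local rings have these properties, and they pass to residue rings. Depth and local cohomology are always taken with respect to the maximal ideal $\mm$ of $R$, and $Q(R)$ is the total ring of fractions.

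The following form of the $S_2$-ification is essentially known. We include the reduction to the complete case.

\begin{Lemma}\label{stwo}
Let $(R,\mm)$ be a universally catenary local ring with Cohen--Macaulay formal fibres. Suppose that $\dim R/\pp=d\geq 3$ for all $\pp\in\Ass R$. Then there is a ring $S$ with $R\subset S\subset Q(R)$, finite over $R$, such that $\depth S\geq 2$ and $H^2_\mm(S)$ has finite length.
\end{Lemma}

\begin{proof}
Let $\pp\in\Ass R$. The ring $\widehat R/\pp\widehat R$ has no embedded primes, since the formal fibres are Cohen--Macaulay. It is equidimensional by Ratliff's theorem \cite[Theorem 31.7]{M}. By \cite[Theorem 23.2]{M}, all associated primes of $\widehat R$ therefore have dimension $d$.

Let $\omega$ be the canonical module of $\widehat R$, and $S'=\Hom(\omega,\omega)$. By \cite[Theorem 3.2]{A} and \cite[Section 2]{HoHu}, $S'$ is a ring between $\widehat R$ and $Q(\widehat R)$, it is finite over $\widehat R$, and it satisfies Serre's condition $S_2$ as an $\widehat R$-module. Moreover $S'_{\qq}=\widehat R_\qq$ whenever $\widehat R_\qq$ is Cohen--Macaulay. In particular $\depth S'\geq 2$, and for every non-maximal prime $\qq$ of $\widehat R$,
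\[
\depth S'_\qq+\dim \widehat R/\qq\geq \min\{2+\dim\widehat R/\qq,\ d\}\geq 3.
\]
By Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}, this inequality implies that $H^i_\mm(S')$ is finitely generated for $i<3$. So $H^2_\mm(S')$ has finite length.

It remains to descend $S'$ to $R$. Let $\ff\subset\widehat R$ be the annihilator of $S'/\widehat R$, and $\fb=\ff\cap R$. If $\ff=\widehat R$, take $S=R$. Otherwise let $\qq$ be a minimal prime of $\ff$, and $P=\qq\cap R$. Then $\widehat R_\qq$ is not Cohen--Macaulay, and hence neither is $R_P$. As $R$ has no embedded primes, $\height P\geq 2$. So $\fb$ and $\fb\widehat R$ have height at least two. The condition $S_2$ gives $S':\fb=S'$ in $Q(\widehat R)$, and therefore
\[
S'\subset \widehat R:\fb\subset S':\fb=S'.
\]
Thus the finite $R$-module $S=R:_{Q(R)}\fb\cong\Hom(\fb,R)$ satisfies $S\otimes\widehat R=S'$. By faithful flatness $S$ is closed under multiplication, and it has the same local cohomology as $S'$.
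\end{proof}

If $H^2_\mm(S)\neq 0$, then the powers of an ideal generated by a regular sequence of length two in $\mm$ have depth one, and are of no use to us. We replace them by their saturations. For an ideal $\fb\subset S$ we write $\fb^{\sat}=\fb:_S\mm^\infty$. The difficulty is to keep condition (ii) of Proposition~\ref{lift}.

\begin{Lemma}\label{saturation}
Let $(R,\mm)$ be a local ring and $S$ a finite $R$-algebra with $\dim S\geq 3$ and $\depth S\geq 2$, such that $H^2_\mm(S)$ has finite length. Then there exist ideals $D_n\subset S$, elements $x,y\in D_1$ and a residue ring $A\neq 0$ of $S$ which satisfy the hypotheses of Proposition~\ref{lift}, and for which $\depth A\geq 1$ and $\depth D_n\geq 2$ for all $n$.
\end{Lemma}

\begin{proof}
A power of $\mm$ annihilates $H^2_\mm(S)$. So we can choose an $S$-regular sequence $a,b\in\mm$ which annihilates $H^2_\mm(S)$. Let $x=a^2$ and $y=b^2$. Set
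\[
\fa=(a,b)S,\quad \qq=(x,y)S,\quad D_n=(\qq^n)^{\sat},\quad K_n=(\fa\qq^n)^{\sat},\quad A=S/\fa^{\sat}.
\]
Then $D_iD_j\subset D_{i+j}$ and $D_iK_j\subset K_{i+j}$. We have $\depth A\geq 1$, and $A\neq 0$ because $\dim S/\fa\geq 1$. Since $\depth S\geq 2$, there is a natural isomorphism
\begin{equation}\label{hone}
H^1_\mm(\fb)\cong \fb^{\sat}/\fb
\end{equation}
for every ideal $\fb\subset S$. In particular, $\depth D_n\geq 2$.

The sequence $x,y$ is $S$-regular. So the Rees algebra of $\qq$ is $T/(\theta)$, where $T=S[X,Y]$ and $\theta=yX-xY$ is a non-zerodivisor. Since $\theta\in\fa T$, we get two exact sequences, the first contained in the second:
\begin{align*}
0\to T_{n-1}&\xrightarrow{\ \theta\ } \fa T_n\to \fa\qq^n\to 0,\\
0\to T_{n-1}&\xrightarrow{\ \theta\ } T_n\to \qq^n\to 0.
\end{align*}

As $H^1_\mm(S)=0$, the connecting map $H^1_\mm(\qq^n)\to H^2_\mm(T_{n-1})$ of the second sequence is injective. By (\ref{hone}), the $T$-module $\bigoplus D_n/\qq^n$ embeds in the finitely generated $T$-module $H^2_\mm(S)\otimes_S T(-1)$. This proves (i).

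The first map of the first sequence can be written as
\[
f\mapsto bX\cdot (bf)-aY\cdot (af).
\]
Here multiplication by $bX$ and multiplication by $aY$ are maps $T_{n-1}\to\fa T_n$, and $a,b$ annihilate $H^2_\mm(T_{n-1})$. So this map induces zero on $H^2_\mm$, and the connecting map $H^1_\mm(\fa\qq^n)\to H^2_\mm(T_{n-1})$ is surjective. It factors through the injective connecting map above. Hence $H^1_\mm(\fa\qq^n)\to H^1_\mm(\qq^n)$ is surjective. By (\ref{hone}) this means that
\[
D_n=\qq^n+K_n.
\]
Consequently $D_n/K_n=\qq^n/(\qq^n\cap K_n)$ is the quotient of $\qq^n/\fa\qq^n=T_n/\fa T_n$ by its $\mm$-torsion, which is $A[X,Y]_n$. Thus $\D/\bigoplus K_n\cong A[X,Y]$ as graded $T$-algebras. This proves (ii).
\end{proof}

\begin{Theorem}\label{wild}
Let $(R,\mm)$ be a universally catenary local ring with Cohen--Macaulay formal fibres. If $\dim R\geq 3$ and $\depth R\geq 1$, then $\mm$ is wild.
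\end{Theorem}

\begin{proof}
Let $E$ be a finite or cofinite set of positive integers, and let $d=\dim R$. Fix an irredundant primary decomposition of $0$ in $R$. Let $\fu$ be the intersection of the components of dimension $d$, and let $\fc$ be the intersection of the others ($\fc=R$ if there are none). Let $\pi\colon R\to R'=R/\fu$ be the projection. It is injective on $\fc$, because $\fu\cap\fc=0$.

Apply Lemma~\ref{stwo} to $R'$, and Lemma~\ref{saturation} to the resulting ring $S$. Set $C_k=A/\mm A$ for $k\in E$, and $C_k=0$ otherwise. Note that $A/\mm A\neq 0$. Proposition~\ref{lift} gives an ideal $J\subset S$ with $D_{Nk}/J^k\cong C_k\oplus F_k$. Since $\depth D_{Nk}\geq 2$ and $\depth A\geq 1$, we have $H^0_\mm(J^k)=0$ and
\[
H^1_\mm(J^k)\cong H^0_\mm(C_k\oplus F_k)=C_k.
\]
So $\depth J^k=1$ for $k\in E$, and $\depth J^k\geq 2$ for $k\notin E$.

We now move $J$ into $R$. None of the ideals $\fc$, $\mm$ and $\{c\in R\colon cS\subset R'\}$ is contained in a prime $\pp$ with $\dim R/\pp=d$. By prime avoidance there is $c\in\fc\cap\mm$ with $cS\subset R'$ which is a non-zerodivisor on $R'$, and hence on $S$. Then
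\[
c^2S\subset cR'\subset\pi(\fc).
\]
Therefore, for each $k\geq 1$, there is a unique ideal $I_k\subset \fc$ with $\pi(I_k)=c^{3k-1}J^k$. Set $I=cI_1$. The ideals $I^k$ and $cI_k$ lie in $\fc$, and both have the image $c^{3k}J^k$. Hence $I^k=cI_k$, and $I^k\cong J^k$ as $R$-modules. Since $c$ is a non-zerodivisor on $I_k$, Lemma~\ref{multiple} gives
\[
\depth R/I^k=\min\{\depth R,\ \depth J^k-1\}.
\]
As $\depth R\geq 1$, this is zero exactly when $k\in E$. Thus $E_\mm(I)=E$.
\end{proof}

\section{Rings with bounded stability indices}

We can now prove the main result of the paper.

\begin{Theorem}\label{main}
Let $R$ be an excellent ring.
\begin{enumerate}
\item[(a)] There is an integer $k_0$ such that every prime $P$ with $\height P\leq 2$ or $P\in\Ass R$ is tame with bound $k_0$.
\item[(b)] Every other prime of $R$ is wild.
\item[(c)] One has $\astab(R)<\infty$ if and only if every prime of height at least three belongs to $\Ass R$. If $R$ has no embedded primes, this means that $\dim R\leq 2$.
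\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) is Theorem~\ref{tame}. For any other prime $P$, the ring $R_P$ is excellent, with $\dim R_P\geq 3$ and $\depth R_P\geq 1$. So (b) follows from Theorem~\ref{wild}. If all primes are as in (a), then $\astab(R)\leq k_0$. If some prime $P$ is wild, then for each $n$ there is an ideal $I$ with $E_P(I)=\{n\}$, and this ideal has $\astab(I)>n$. This proves (c).
\end{proof}

\begin{Corollary}\label{local}
Let $(R,\mm)$ be an excellent local ring.
\begin{enumerate}
\item[(a)] $\astab(R)<\infty$ if and only if $\dim R\leq 2$, or $\dim R=3$ and $\depth R=0$.
\item[(b)] $\dstab(R)<\infty$ if and only if $\dim R\leq 2$ or $\depth R=0$.
\end{enumerate}
In both statements the ``if'' part holds for every Noetherian local ring.
\end{Corollary}

\begin{proof}
(a) For $\dim R\leq 3$ this is Theorem~\ref{main}(c). Suppose that $R$ has a chain of primes $P_0\subsetneq\cdots\subsetneq P_4$. Then there are infinitely many primes strictly between $P_2$ and $P_4$. They have height at least three, and only finitely many belong to $\Ass R$. So $\astab(R)=\infty$.

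(b) For $\dim R\leq 2$ use Theorem~\ref{dimtwo}. If $\depth R=0$, the first paragraph of the proof of Theorem~\ref{tame} gives $n$ such that $\depth R/I^k=0$ for all proper ideals $I$ and all $k\geq n$. In the remaining case $\mm$ is wild, and $E_\mm(I)=\{n\}$ implies $\dstab(I)>n$.

The last assertion follows by passing to $\widehat R$, which is excellent and has the same dimension and depth as $R$.
\end{proof}

For Cohen--Macaulay rings our arguments separate the values of the depth in the same way. All values up to $\dim R-2$ can be prescribed freely, while a larger value forces uniform stability. Part (a) of the next theorem extends the main result of \cite{HNTT}, apart from the monomial form of the ideals constructed there, to every Cohen--Macaulay local ring of sufficiently large dimension.

\begin{Theorem}\label{depthfunctions}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq 2$ and multiplicity $e$.
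\begin{enumerate}
\item[(a)] For every eventually constant function $f\colon \{1,2,\ldots\}\to\{0,\ldots,d-2\}$ there is an ideal $I\subset R$ with $\depth R/I^k=f(k)$ for all $k\geq 1$.
\item[(b)] If $I$ is a proper ideal with $\depth R/I^n\geq d-1$ for some $n\geq e$, then $\dstab(I)\leq e$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $x,y,z_1,\ldots,z_{d-2}$ be a system of parameters, and $A=R/(x,y)$. The module $C_k=A/(z_1,\ldots,z_{d-2-f(k)})A$ has depth $f(k)$. In the exact sequence (\ref{regular}) the left term has depth $f(k)$ and the right term has depth $d-2\geq f(k)$. Hence the middle term has depth $f(k)$.

(b) If $I$ is nilpotent, then $I^e=0$ by (\ref{nucm}). Otherwise $I^n$ is a maximal Cohen--Macaulay submodule of $R$. The number of generators of such a module is at most its multiplicity, so $\mu(I^n)\leq e$. Now apply Proposition~\ref{few} with $\lambda=e$, and use $\nu(I)<e$.
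\end{proof}

Finally we show that Theorem~\ref{wild} needs some hypothesis on the completion. The phenomenon behind the example is due to Ratliff; see the introduction of \cite{R1}.

\begin{Example}\label{lech}
Let $K$ be a field and $T=K[[x,y,z,w]]/(xw,yw,zw)$. This ring has dimension three and depth one. By a theorem of Lech \cite{L}, every complete local ring of positive depth which contains a field is the completion of a Noetherian local domain. Let $(R,\mm)$ be a local domain with $\widehat R=T$.

Let $I$ be a nonzero proper ideal of $R$, and $0\neq a\in I$. Then $a$ is a non-zerodivisor on $wT\cong K[[w]]$, so $wT/a^kwT$ has finite length. For $k\geq 2$ we have $w\notin \mm^2T\supset I^kT$. Hence $w$ defines a nonzero element of $H^0_\mm(T/I^kT)$, and $\mm\in\Ass(I^k)$ for all $k\geq 2$. So $\mm$ is tame and $\dstab(R)\leq 2$. All non-maximal primes of $T$ have height at most two, and Theorem~\ref{tame}, applied to $T$, gives $\astab(R)<\infty$. By Corollary~\ref{local}, no excellent local domain of dimension three has either of these properties.
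\end{Example}

\end{document}
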